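\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\intercal}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\mC}{\mathbf{C}}
\newcommand{\mD}{\mathbf{D}}
\newcommand{\mI}{\mathbf{I}}
\newcommand{\mJ}{\mathbf{J}}
\newcommand{\mP}{\mathbf{P}}
\newcommand{\mQ}{\mathbf{Q}}
\newcommand{\mR}{\mathbf{R}}
\newcommand{\mT}{\mathbf{T}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\ha}{\hat{\alpha}}

\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{A Short Proof of Linear Convergence\\ for the Push-Pull Gradient Method}
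\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pu, Shi, Xu and Nedi\'c proved that the Push-Pull gradient method converges linearly for smooth and strongly convex costs over two directed graphs with a common root, even when the agents use different stepsizes. We give a short proof of this theorem. One step of the method is a centralized gradient step plus a stable linear filter applied to past gradient increments. Given this identity, convergence follows from two completed squares and the triangle inequality. The argument needs no contracting norms, no system of coupled error inequalities and no spectral radius. It also proves more: stepsizes may be of order $1/L$ instead of $\mu/L^2$, with a threshold that does not depend on how unequal they are. The original stepsize range and rate are recovered in a corollary.
\end{abstract}

\section{Introduction}

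\IEEEPARstart{A}{network} of $n$ agents is to solve
\begin{equation}\label{problem}
\min_{x\in\R^p}\ \sum_{i=1}^n f_i(x),
\end{equation}
where agent $i$ can evaluate only $\nabla f_i$ and messages travel along directed links. The Push-Pull method of Pu, Shi, Xu and Nedi\'c \cite{PSXN} mixes the decision variables with a row-stochastic matrix and the gradient estimates with a column-stochastic one. The main result of that paper, \cite[Theorem 1]{PSXN}, is linear convergence under an explicit bound on the stepsizes. Neither graph has to be strongly connected, and all stepsizes but one may be zero.

We prove this result by comparing the step that the agents take with the step that centralized gradient descent would take. The difference depends linearly on past gradient increments, so a single gain describes the whole effect of the network.

\subsection{Related Work}

The proof in \cite{PSXN} follows the scheme of \cite{QuLi}. It constructs two norms in which the mixing matrices contract, and bounds the optimality, consensus and tracking errors in terms of one another. It then shows that the resulting $3\times3$ matrix has spectral radius below one. The independent work \cite{XinKhan}, the survey \cite{survey} and the time-varying analysis \cite{NNN} also propagate three coupled errors. Reference \cite{NOS} closes a cycle of small-gain estimates for a related method, and we borrow its use of truncated, exponentially weighted norms. For doubly stochastic mixing, stepsizes of order $1/L$ were obtained in \cite{KLS}.

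Two studies of stochastic nonconvex Push-Pull over strongly connected graphs are closest to our treatment of the network. In \cite{LLY}, several steps are aggregated and the graphs are measured by sums of norms of matrix powers. In \cite{WHAY}, the weighted average of the iterates is corrected so that it obeys an exact gradient recursion. Both exploit a cancellation like the one in \eqref{Tsplit} below.

Our way of closing the loop is the conic-sector argument behind the circle criterion of Zames \cite{Zames}. Sector methods were applied to optimization algorithms in \cite{LRP}, and the circle criterion to inexact gradient methods in \cite{Gannot}. References \cite{Han,SVL} use sector bounds to certify distributed algorithms through matrix inequalities, and \cite{Han} separates such an algorithm into a centralized method and a consensus filter. For the description of operators by discs, see \cite{RHY}. These tools are known. What we have not found elsewhere is their application to Push-Pull through the identity \eqref{key}, and the resulting condition \eqref{condition}.

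\subsection{Main Contribution}

First, Theorem \ref{thm:main} gives linear convergence under one scalar inequality. Its proof uses one outside fact, the textbook inequality \eqref{sector}.

Second, the theorem allows larger stepsizes. The bound in \cite{PSXN} is at most a network constant times $M\mu/L^2$, where $M$ becomes small when the stepsizes are unbalanced. Our bound is a network constant times $1/L$.

Third, Corollary \ref{cor} checks the result against the constants of \cite{PSXN}. Every stepsize allowed there is allowed here. The rate stated there follows as well, once the relative scale of two auxiliary norms, which \cite{PSXN} leaves free, is fixed. The gossip variant \cite[Theorem 2]{PSXN} is a separate result and is not treated.

\subsection{Organization of the Paper}

Section \ref{sec:method} recalls the method. Section \ref{sec:analysis} states and proves the theorem, Section \ref{sec:compare} derives the original bounds from it, and Section \ref{sec:end} concludes. The appendix contains a standard fact about stochastic matrices and the arithmetic behind the comparison.

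\subsection{Notation and Assumption}

The local variables $x_i,y_i\in\R^p$ form the rows of $\bx,\by\in\R^{n\times p}$, and $\nabla F(\bx)$ has rows $\nabla f_i(x_i)^\T$. Such arrays carry the Frobenius inner product and norm $\|\cdot\|$. We write $\|\cdot\|_2$ for the Euclidean norm on $\R^n$ and for the matrix norm it induces. The orthogonal projection onto the all-ones vector is $\mJ:=\one\one^\T/n$.

The graph $\mathcal{G}_{\mathbf{W}}$ of a nonnegative matrix $\mathbf{W}$ has an edge $j\to i$ when $W_{ij}>0$. A \emph{root} is a node from which every node can be reached, that is, the root of a spanning tree.

\begin{assumption}\label{asp:f}
The functions $f_i$ are $\mu$-strongly convex with $L$-Lipschitz gradients, where $0<\mu\le L$.
\end{assumption}

Let $x^*$ be the solution of \eqref{problem}. Apply \cite[Theorem 2.1.12]{Nesterov} to each $f_i$ and add the results. For $\bd=\bx'-\bx$ and $\bh=\nabla F(\bx')-\nabla F(\bx)$, this gives
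\begin{equation}\label{sector}
(\mu+L)\langle\bd,\bh\rangle\ge\mu L\|\bd\|^2+\|\bh\|^2 .
\end{equation}

\section{The Push-Pull Gradient Method}\label{sec:method}

Let $\ba=\mathrm{diag}\{\alpha_1,\ldots,\alpha_n\}$ with $\alpha_i\ge0$, and put $\ha:=\max_i\alpha_i$. Starting from any $\bx_0$ and from $\by_0=\nabla F(\bx_0)$, the method iterates
\begin{subequations}\label{alg}
\begin{align}
\bx_{k+1}&=\mR(\bx_k-\ba\by_k),\label{algx}\\
\by_{k+1}&=\mC\by_k+\nabla F(\bx_{k+1})-\nabla F(\bx_k).\label{algy}
\end{align}
\end{subequations}
The conditions on the network are those of \cite{PSXN}.

\begin{assumption}\label{asp:stoch}
Both $\mR$ and $\mC^\T$ are row-stochastic and have positive diagonals.
\end{assumption}

\begin{assumption}\label{asp:root}
Some node is a root of both $\mathcal{G}_{\mR}$ and $\mathcal{G}_{\mC^\T}$.
\end{assumption}

\begin{lemma}\label{lem:mix}
There are nonnegative vectors $u,v$ with $u^\T\one=\one^\T v=n$ and a number $\sigma\in(0,1)$ such that $\mP:=\one u^\T/n$ and $\mQ:=v\one^\T/n$ satisfy
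\begin{equation}\label{mix}
\|\mR^k-\mP\|_2+\|\mC^k-\mQ\|_2=O(\sigma^k).
\end{equation}
Moreover, $u_rv_r>0$ for every common root $r$.
\end{lemma}
\begin{proof}
This is Doeblin's classical argument, which is written out in Appendix \ref{app:mix}.
\end{proof}

From now on $\sigma$ is any number in $(0,1)$ for which \eqref{mix} holds. Taking limits of powers gives $\mR\mP=\mP\mR=\mP^2=\mP$ and $\mC\mQ=\mQ\mC=\mQ^2=\mQ$. The effective stepsize $\alpha':=u^\T\ba v/n$ satisfies
\begin{equation}\label{PaQ}
\mP\ba\mQ=\alpha'\mJ .
\end{equation}
It is positive as soon as one common root has a positive stepsize.

\section{Convergence Analysis for Push-Pull}\label{sec:analysis}

Put $\mD_0:=\mR$ and $\mD_i:=\mR^{i+1}-\mR^i$ for $i\ge1$. The network enters the analysis through
\begin{equation*}
\mT_j:=\sum_{i=0}^j\mD_i\ba\mC^{j-i}-\alpha'\mJ,\qquad
\tau(\lambda):=\sum_{j\ge0}\frac{\|\mT_j\|_2}{\lambda^{j+1}} .
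\end{equation*}
We also use the following constant, which depends only on $\mR$ and $\mC$ and is finite by \eqref{mix}:
\begin{multline*}
\Gamma:=\frac{u^\T v}{2n}+\|\mQ\|_2\sum_{j\ge1}\|\mR^j-\mP\|_2\\
+\sum_{i\ge0}\|\mD_i\|_2\sum_{j\ge0}\|\mC^j-\mQ\|_2 .
\end{multline*}

\begin{theorem}\label{thm:main}
Let Assumptions \ref{asp:f}--\ref{asp:root} hold. If $\lambda\in(\sigma,1)$ satisfies
\begin{equation}\label{condition}
\tau(\lambda)<\eta(\lambda):=\min\left\{\frac1L-\frac{\alpha'}{1+\lambda},\ \frac{\alpha'}{1-\lambda}-\frac1\mu\right\},
\end{equation}
then
\begin{equation}\label{conclusion}
\|\bx_k-\one{x^*}^\T\|+\|\by_k\|=O(\lambda^k).
\end{equation}
Such a $\lambda$ exists whenever $\alpha'>0$ and $\ha<1/(\Gamma L)$.
\end{theorem}

\begin{remark}\label{rem:errors}
The three errors bounded in \cite{PSXN} are $u^\T\bx_k/n-{x^*}^\T$, $(\mI-\mP)\bx_k$ and $(\mI-\mQ)\by_k$. Each is a fixed linear image of $\bx_k-\one{x^*}^\T$ or of $\by_k$. Hence \eqref{conclusion} makes all three $O(\lambda^k)$, in any norm.
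\end{remark}

\begin{remark}
With $\tau=\tau(\lambda)$, condition \eqref{condition} says that $L\tau<1$ and
\[
\lambda>\max\left\{1-\frac{\alpha'\mu}{1+\mu\tau},\ \frac{\alpha'L}{1-L\tau}-1\right\}.
\]
This is the usual rate of gradient descent, with $1/\mu$ increased and $1/L$ decreased by $\tau$. If $\mR=\mC=\mJ$ and the stepsizes are equal, then $\tau=0$ and $\Gamma=1/2+\|\mI-\mJ\|_2$. In that case \eqref{condition} is solvable exactly on the classical range $0<\ha<2/L$.
\end{remark}

\subsection{Preliminary Analysis}

Since $\mD_0+\cdots+\mD_j=\mR^{j+1}$, relation \eqref{PaQ} gives
\begin{equation}\label{Tsplit}
\mT_j=(\mR^{j+1}-\mP)\ba\mQ+\sum_{i=0}^j\mD_i\ba(\mC^{j-i}-\mQ).
\end{equation}
By \eqref{mix}, $\|\mT_j\|_2=O((j+1)\sigma^j)$, so $\tau$ is finite and continuous for $\lambda>\sigma$. Summing \eqref{Tsplit} and using $\alpha'\le\ha u^\T v/n$, we also get
\begin{equation}\label{tau1}
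\tau(1)+\alpha'/2\le\ha\Gamma .
\end{equation}

Define the actual step, the gradient increment and the centralized step by
\begin{gather*}
\bd_k:=\bx_{k+1}-\bx_k,\qquad
\bh_k:=\nabla F(\bx_{k+1})-\nabla F(\bx_k),\\
\bw_k:=-\alpha'\mJ\by_k,
\end{gather*}
and set $\bh_{-1}:=\by_0$. Unrolling \eqref{algy} and using $\mJ\mC=\mJ$ yields
\begin{equation}\label{unrolly}
\by_k=\sum_{j=0}^k\mC^j\bh_{k-1-j},\quad
\mJ\by_k=\sum_{j=0}^k\mJ\bh_{k-1-j}=\mJ\nabla F(\bx_k).
\end{equation}
Unrolling \eqref{algx} gives $\bx_k=\mR^k\bx_0-\sum_{i=1}^k\mR^i\ba\by_{k-i}$, and therefore
\[
\bd_k=(\mR^{k+1}-\mR^k)\bx_0-\sum_{i=0}^k\mD_i\ba\by_{k-i}.
\]
Substituting \eqref{unrolly} here and in the definition of $\bw_k$, we obtain
\begin{equation}\label{key}
\bd_k-\bw_k=(\mR^{k+1}-\mR^k)\bx_0-\sum_{j=0}^k\mT_j\bh_{k-1-j}.
\end{equation}

\subsection{Supporting Lemmas}

Fix $\lambda\in(\sigma,1)$ and let $m:=\alpha'/(1-\lambda^2)$. For a sequence $\bz=(\bz_k)$ and an integer $N\ge0$, define the norm
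\[
|\bz|_N:=\Big(\sum_{k=0}^N\lambda^{-2k}\|\bz_k\|^2\Big)^{1/2}.
\]
Below, $O(1)$ denotes a quantity bounded independently of $N$. The three lemmas concern the network, the centralized step and the cost functions, in that order.

\begin{lemma}\label{lem:net}
$|\bd-\bw|_N\le\tau(\lambda)|\bh|_N+O(1)$.
\end{lemma}
\begin{proof}
Apply the triangle inequality to \eqref{key}. The first term is $O(\sigma^k)$ and contributes $O(1)$. For each $j$, the delayed sequence $(\bh_{k-1-j})_k$, taken to be zero for $k<j$, has norm at most $\lambda^{-j-1}(|\bh|_N+\|\by_0\|)$.
\end{proof}

\begin{lemma}\label{lem:out}
$|\bw-m\bh|_N\ge\lambda m|\bh|_N-O(1)$.
\end{lemma}
\begin{proof}
By \eqref{algy}, $\bw_{k+1}=\mJ(\bw_k-\alpha'\bh_k)$, and $\|\mJ\|_2=1$. Completing the square,
\begin{align*}
\|\bw_{k+1}\|^2&-\lambda^2\|\bw_k\|^2\le\|\bw_k-\alpha'\bh_k\|^2-\lambda^2\|\bw_k\|^2\\
&=(1-\lambda^2)\big(\|\bw_k-m\bh_k\|^2-\lambda^2m^2\|\bh_k\|^2\big).
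\end{align*}
Multiply by $\lambda^{-2k}$ and sum over $0\le k\le N$. The left side telescopes to at least $-\|\bw_0\|^2$, so
\[
\lambda^2m^2|\bh|_N^2\le|\bw-m\bh|_N^2+\|\bw_0\|^2/(1-\lambda^2).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:in}
$|\bd-m\bh|_N\le(\lambda m-\eta(\lambda))|\bh|_N$.
\end{lemma}
\begin{proof}
Divide \eqref{sector} by $\mu L$ and complete the square:
\[
\Big\|\bd_k-\tfrac12\big(\tfrac1\mu+\tfrac1L\big)\bh_k\Big\|\le\tfrac12\big(\tfrac1\mu-\tfrac1L\big)\|\bh_k\|.
\]
Moving the center to $m$ gives
\[
\|\bd_k-m\bh_k\|\le\max\big\{m-\tfrac1L,\ \tfrac1\mu-m\big\}\|\bh_k\|.
\]
The maximum equals $\lambda m-\eta(\lambda)$, because $(1\mp\lambda)m=\alpha'/(1\pm\lambda)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Lemmas \ref{lem:net}--\ref{lem:in} and the triangle inequality give
\begin{align*}
\lambda m|\bh|_N&\le|\bw-\bd|_N+|\bd-m\bh|_N+O(1)\\
&\le\big(\tau(\lambda)+\lambda m-\eta(\lambda)\big)|\bh|_N+O(1).
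\end{align*}
By \eqref{condition}, $|\bh|_N$ is bounded in $N$. Strong convexity gives $\|\bd_k\|\le\|\bh_k\|/\mu$, so $|\bd|_N$ is bounded, and then so is $|\bw|_N$ by Lemma \ref{lem:net}. Thus $\bh_k$, $\bd_k$ and $\bw_k$ are all $O(\lambda^k)$.

Condition \eqref{condition} forces $\alpha'>0$. Since $\mQ=\mQ\mJ$, relations \eqref{unrolly} and \eqref{mix} give
\[
\by_k=-\frac{\mQ\bw_k}{\alpha'}+\sum_{j=0}^k(\mC^j-\mQ)\bh_{k-1-j}=O(\lambda^k).
\]
Summing the steps $\bd_k$ shows that $\bx_k=\bx_\infty+O(\lambda^k)$ for some $\bx_\infty$. In the limit, \eqref{algx} reads $\bx_\infty=\mR\bx_\infty$. Hence $\bx_\infty=\mP\bx_\infty$, and its rows are equal. Also $\mJ\nabla F(\bx_\infty)=0$ by \eqref{unrolly}, so the common row is ${x^*}^\T$. This proves \eqref{conclusion}.

Finally, if $\alpha'>0$, then $\eta(\lambda)\to1/L-\alpha'/2$ as $\lambda\uparrow1$. By \eqref{tau1}, this limit exceeds $\tau(1)$ when $\ha<1/(\Gamma L)$. Then \eqref{condition} holds for all $\lambda<1$ close enough to $1$. \qed

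\section{The Original Stepsize Bound and Rate}\label{sec:compare}

We now express Theorem \ref{thm:main} in the constants of \cite{PSXN}. Let $n\ge2$, since a single agent just runs gradient descent. Those constants are defined from two norms $\|\cdot\|_\rR$ and $\|\cdot\|_\rC$ on $\R^n$, and their induced matrix norms, with the properties
\begin{gather*}
\sigma_\rR:=\|\mR-\mP\|_\rR<1,\qquad\sigma_\rC:=\|\mC-\mQ\|_\rC<1,\\
\|\ba\|_\rR=\ha,\qquad\|z\|_2\le\|z\|_\rR\le\delta_{\rR,\rC}\|z\|_\rC,\\
\|z\|_2\le\|z\|_\rC\le\delta_{\rC,2}\|z\|_2\qquad(z\in\R^n).
\end{gather*}
Take any such norms and put $\beta:=\delta_{\rC,2}\|\mI-\mQ\|_\rC$.

The hypotheses of \cite[Theorem 1]{PSXN} include $\alpha'\ge M\ha$ and $\ha\le2c_3/(c_2+\sqrt{c_2^2+4c_1c_3})$, where $M>0$, $c_1\ge0$ and
\begin{align*}
c_2={}&\sigma_\rR\beta\|u\|_2\|v\|_\rR\|\mR-\mI\|_2L^2/n\\
&+\beta\|\mR\|_2\|u\|_2\|v\|_2(1-\sigma_\rR)L^2/(2n)\\
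&+M\sigma_\rR\beta\delta_{\rR,\rC}\|\mR-\mI\|_2\,\mu L\\
&+M\sigma_\rR\|v\|_\rR(1-\sigma_\rC)L^2/(2\sqrt n),\\
c_3={}&M(1-\sigma_\rR)(1-\sigma_\rC)\mu/4 .
\end{align*}
For $\ba\ne0$ they imply the following, which is all that we use:
\begin{equation}\label{old}
\alpha'\ge M\ha>0,\qquad c_2\ha\le c_3 .
\end{equation}
The rate stated there is the spectral radius $\rho(\mA)$ of the $3\times3$ matrix that maps $(X,U,Y)^\T$ to
\begin{equation}\label{A}
\begin{bmatrix}
(1-\alpha'\mu)X+\alpha'LU/\sqrt n+\ha\|u\|_2Y/n\\[2pt]
\sigma_\rR U+\ha\sigma_\rR(\|v\|_\rR B+\delta_{\rR,\rC}Y)\\[2pt]
\sigma_\rC Y+\beta L\|\mR-\mI\|_2U+\ha\beta L\|\mR\|_2(\|v\|_2B+Y)
\end{bmatrix},
\end{equation}
where $B:=LX+LU/\sqrt n$.

\begin{corollary}\label{cor}
Let Assumptions \ref{asp:f}--\ref{asp:root} and \eqref{old} hold. Then \eqref{conclusion} holds, and the three errors of Remark \ref{rem:errors} are $O(\lambda^k)$,
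\begin{itemize}
\item[(a)] with $\lambda=1-\frac14\min\{\alpha'\mu,\,1-\sigma_\rR,\,1-\sigma_\rC\}<1$;
\item[(b)] with $\lambda=\rho(\mA)$, provided $\delta_{\rR,\rC}\le\|v\|_\rR/\|v\|_2$.
\end{itemize}
\end{corollary}
\begin{proof}
Appendix \ref{app:cor} verifies \eqref{condition} for these values of $\lambda$.
\end{proof}

\begin{remark}
The proviso in (b) can always be met, because \cite{PSXN} does not fix the scale of the two norms. Multiplying $\|\cdot\|_\rC$ by a large constant preserves the listed properties and allows $\delta_{\rR,\rC}=1$. The values of $c_2$ and $\mA$ depend on this choice. For scalings that violate the proviso we claim only (a). There $1-\lambda\ge(1-\rho(\mA))/4$, since $\rho(\mA)$ is at least each diagonal entry of $\mA$.
\end{remark}

\begin{remark}
In \cite{PSXN}, the assertion $\rho(\mA)<1$ serves to show that the convergence is linear. Part (a) shows this directly, so we do not prove that assertion about the auxiliary matrix. In fact it can fail at the endpoint of the stepsize range. With $\mR=\mC=\mJ$, Euclidean norms, $\mu=L=M=1$ and all $\alpha_i=1/2$, the hypotheses of \cite{PSXN} hold and $\rho(\mA)=1$.
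\end{remark}

\section{Conclusions}\label{sec:end}

Push-Pull is gradient descent perturbed by a stable linear filter of its own gradient increments. It converges at rate $\lambda$ when the gain $\tau(\lambda)$ of that filter is smaller than the margin $\eta(\lambda)$ that gradient descent has at the same rate. This yields the linear convergence theorem of \cite{PSXN} on a larger range of stepsizes. Because \eqref{key} relies on fixed mixing matrices, random or time-varying networks would need a further argument.

\appendices
\section{Remaining Proofs}

\subsection{Proof of Lemma \ref{lem:mix}}\label{app:mix}

Let $r$ be a root of $\mathcal{G}_\mR$. Paths from $r$ can be padded with self-loops, so all entries in column $r$ of $\mR^n$ are at least some $\varepsilon\in(0,1)$. For $z\in\R^n$, every entry of $\mR^nz$ therefore lies between $\varepsilon z_r+(1-\varepsilon)\min_iz_i$ and $\varepsilon z_r+(1-\varepsilon)\max_iz_i$. The intervals spanned by the entries of $\mR^kz$ are nested, and their lengths shrink by the factor $1-\varepsilon$ every $n$ steps.

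Taking unit vectors for $z$, we see that $\mR^k$ converges geometrically to a stochastic matrix $\one u^\T/n$ with identical rows, and that $u_r/n\ge\varepsilon$. The same argument applies to $\mC^\T$. \qed

\subsection{Proof of Corollary \ref{cor}}\label{app:cor}

For $\max\{\sigma_\rR,\sigma_\rC\}<\lambda\le1$, let $t:=t_1+t_2+t_3$, where
\begin{gather*}
t_1(\lambda):=\frac{\ha L\beta\|\mR\|_2}{\lambda-\sigma_\rC},\qquad
t_2(\lambda):=\frac{\ha L\sigma_\rR\|v\|_\rR}{\sqrt n(\lambda-\sigma_\rR)},\\
t_3(\lambda):=\frac{\ha L\beta\sigma_\rR\delta_{\rR,\rC}\|\mR-\mI\|_2}{(\lambda-\sigma_\rR)(\lambda-\sigma_\rC)}.
\end{gather*}
For $i\ge1$ and $j\ge0$ we have $\mR^i-\mP=(\mR-\mP)^i$, $\mD_i=(\mR-\mI)(\mR-\mP)^i$ and $\mC^j-\mQ=(\mC-\mQ)^j(\mI-\mQ)$. Hence \eqref{mix} holds with some $\sigma<\lambda$, and
\begin{align*}
\|\mD_0\ba(\mC^j-\mQ)\|_2&\le\ha\beta\|\mR\|_2\,\sigma_\rC^j,\\
\|(\mR^i-\mP)\ba\mQ\|_2&\le\ha\sigma_\rR^i\|v\|_\rR/\sqrt n,\\
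\|\mD_i\ba(\mC^j-\mQ)\|_2&\le\ha\beta\delta_{\rR,\rC}\|\mR-\mI\|_2\,\sigma_\rR^i\sigma_\rC^j.
\end{align*}
Inserting these bounds in \eqref{Tsplit} and summing the geometric series gives $L\tau(\lambda)\le t(\lambda)$.

Next, divide $c_2\ha\le c_3$ by $c_3$ and drop the first term of $c_2$. Since $\mu\le L$ and $M\le\alpha'/\ha\le\|u\|_2\|v\|_2/n$, we obtain
\begin{equation}\label{loops}
2t_1(1)+4t_3(1)+2t_2(1)\le1 .
\end{equation}
An idempotent matrix $\mQ\ne0,\mI$ satisfies $\|\mQ\|_2=\|\mI-\mQ\|_2$ \cite{Szyld}, so $1\le\|\mQ\|_2\le\beta$. In particular $t>0$. By \eqref{PaQ}, $\alpha'\le\|\mR\ba\mQ\|_2+\|(\mR-\mP)\ba\mQ\|_2$, and therefore
\[
\alpha'L\le t_1(1)+t_2(1)\le1/2 .
\]
It follows that \eqref{condition} holds as soon as
\begin{equation}\label{test}
\tfrac12<\lambda<1,\quad t(\lambda)\le\tfrac23,\quad(1-\lambda)(1+t(\lambda))<\alpha'\mu .
\end{equation}
Indeed, these give $L\tau+\alpha'L/(1+\lambda)<\frac23+\frac13$ and $\tau+1/\mu\le(1+t)/\mu<\alpha'/(1-\lambda)$.

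\emph{Part (a).} Here $\lambda-\sigma_\rR\ge\frac34(1-\sigma_\rR)$ and $\lambda-\sigma_\rC\ge\frac34(1-\sigma_\rC)$. By \eqref{loops},
\[
t(\lambda)\le\tfrac43t_1(1)+\tfrac43t_2(1)+\tfrac{16}9t_3(1)\le\tfrac23 .
\]
Since $\lambda\ge3/4$ and $1-\lambda\le\alpha'\mu/4$, conditions \eqref{test} hold.

\emph{Part (b).} If $\rho(\mA)\ge1$, the claim follows from (a), so let $\lambda=\rho(\mA)<1$. The matrix $\mA$ is nonnegative. Thus $\lambda$ is at least each diagonal entry and has a nonnegative eigenvector $(X,U,Y)^\T$ \cite[Chapter 8]{HJ}. In particular $\lambda>\max\{\sigma_\rR,\sigma_\rC\}$, and $\epsilon:=\lambda-1+\alpha'\mu$ satisfies $0\le\epsilon<\alpha'L$. By the first row of \eqref{A}, $X$ and $U$ cannot both vanish, so we may normalize to $B=1$.

Evaluate the $t_i$ at $\lambda$ and put $s:=t_1+t_3$. The second row of \eqref{A} gives $LU/\sqrt n\ge t_2$, and hence $LX\le1-t_2$. With the proviso on $\delta_{\rR,\rC}$, it also gives
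\[
(\lambda-\sigma_\rR)U\ge\ha\sigma_\rR\delta_{\rR,\rC}(\|v\|_2+Y).
\]
The third row then yields $Y\ge s(\|v\|_2+Y)$, so $Y/\|v\|_2\ge s+s^2$. Multiplying the first row by $L$ and using $\ha\|u\|_2/n\ge\alpha'/\|v\|_2$, we obtain
\[
\epsilon(1-t_2)\ge\epsilon LX\ge\alpha'L(t_2+s+s^2)=\alpha'L(t+s^2).
\]
This has two consequences. As $\epsilon<\alpha'L$, we have $t+s^2\le1-t_2$, that is, $2t\le1+s-s^2\le5/4$. Also $\epsilon\ge\alpha'\mu t>0$, so $\lambda>1-\alpha'\mu\ge1/2$ and
\[
(1-\lambda)(1+t)\le\alpha'\mu(1-t^2)<\alpha'\mu .
\]
Thus \eqref{test} holds. \qed

\end{document}
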